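\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oeq}{\sim_{\mathrm{oeq}}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\stm}[1]{\par\medskip\noindent\textbf{#1: }}
\newcommand{\prf}{\par\smallskip\noindent\textsl{Proof: }}
\newcommand{\done}{\quad$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Orbifold equivalence: periods and a numerical criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Recknagel and Weinreb established five orbifold equivalences, three of them between strangely dual Arnold singularities, by a computer search for matrix factorisations. We give a short proof of their theorem that needs no computer. For potentials in two variables, we build defects whose quantum dimension is a period of a curve in a product of two Riemann surfaces. For binomials, this leads to a criterion involving only the exponents. It also covers the $A$-$E$ equivalences of simple singularities.
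\end{abstract}

\tableofcontents

\section{Introduction}

Two quasi-homogeneous polynomials are orbifold equivalent if their difference has a graded matrix factorisation with non-zero quantum dimensions. The notion comes from the study of defects in Landau-Ginzburg models \cite{CR,CRCR}, and such defects tend to be hard to write down. The main theorem of Recknagel and Weinreb \cite[Theorem 4.1]{RW} provides five examples, among them $E_{13}\oeq Z_{11}$, $Z_{13}\oeq Q_{11}$ and $S_{11}\oeq W_{13}$. Their proof lists five factorisations. The one for $E_{13}$ depends on seven coefficients subject to twelve equations, the one for $Z_{13}$ on five coefficients subject to thirty-seven. Solvability is certified by Gr\"obner bases.

Our aim is to prove the same theorem without solving any such equations. The idea is to insert a \textsl{multi-valued} change of variables into the identity defect. One quantum dimension of the result is the sum of the Jacobians of the branches, and this sum is a period. The classical Lefschetz theorem on $(1,1)$-classes shows when the period can be made non-zero. What is left of the five examples is a four-line table of residue classes and one Jacobian determinant. The argument proves existence, which is what the theorem asserts; it does not reproduce the low-rank matrices of \cite{RW}.

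Section 2 collects the facts we quote and reviews earlier work. Section 3 relates quantum dimensions to periods. Section 4 contains the numerical criterion and the proof of the theorem.

\medskip
A \textsl{potential} is a polynomial $W\in\C[z_1,\ldots,z_k]$ without linear terms which has weight 2 for some positive rational weights $|z_i|$, and whose Jacobi ring $\mathrm{Jac}(W)=\C[z]/\langle\partial_{z_1}W,\ldots,\partial_{z_k}W\rangle$ has finite dimension. Its \textsl{central charge} is $\hat c(W)=\sum_i(1-|z_i|)$. A \textsl{matrix factorisation} of $W$ is an odd endomorphism $Q$ of a $\Z_2$-graded free $\C[z]$-module of finite rank with $Q^2=W\,\mathbf 1$. It is \textsl{graded} if the module also has a $\Q$-grading, compatible with the weights, in which $Q$ has degree 1. A graded matrix factorisation of $V_1(x)-V_2(y)$ will be called a \textsl{defect}.

\section{Orbifold equivalence}

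\subsection{Definition and standard facts}

Let $V_1(x)$ and $V_2(y)$ be potentials in $n$ variables each. For a defect $Q$, consider the supertrace
\[
\Delta_Q=\str\bigl(\partial_{x_1}Q\cdots\partial_{x_n}Q\;\partial_{y_1}Q\cdots\partial_{y_n}Q\bigr).
\]
Up to signs, which will not matter, the \textsl{quantum dimensions} of $Q$ are the residues
\[
q_L(Q)=\mathrm{res}_x\Bigl[\frac{\Delta_Q}{\partial_{x_1}V_1\cdots\partial_{x_n}V_1}\Bigr],\qquad
q_R(Q)=\mathrm{res}_y\Bigl[\frac{\Delta_Q}{\partial_{y_1}V_2\cdots\partial_{y_n}V_2}\Bigr].
\]
They are visibly additive under direct sums.

\stm{Definition 2.1} $V_1\oeq V_2$ means that some defect $Q$ has $q_L(Q)\neq0$ and $q_R(Q)\neq0$.

\medskip
We use the following general facts.
\begin{itemize}
\item[(a)] The quantum dimensions of a defect are constants. The relation $\oeq$ is an equivalence relation, and it is preserved when the same potential in new variables is added to both sides \cite[Theorem 1.1, Proposition 1.2, Lemma 2.5]{CRCR}.
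\item[(b)] The identity defect, recalled in (\ref{id}), has quantum dimensions 1, up to our suppressed signs \cite[Proposition 8.5]{CM}.
\item[(c)] The residue attached to a potential $V$ vanishes on the Jacobi ideal and takes the value $\dim\mathrm{Jac}(V)\ne0$ on the Hessian determinant of $V$ \cite[Chapter 5]{GH}.
\item[(d)] (Lefschetz) On a smooth complex projective surface, every rational cohomology class of type $(1,1)$ is a rational combination of classes of algebraic curves \cite[Chapter 1]{GH}.
\end{itemize}

\subsection{Known examples and methods}

The $A$-$D$ equivalences of simple singularities are due to Carqueville and Runkel \cite{CR}. The $A$-$E$ equivalences were found in \cite{CRCR} by deforming explicit matrices. That method was turned into an algorithm in \cite{RW}; its computational cost is analysed in \cite{KRC}.

The closest earlier geometric approach is Ionov's \cite{Ion}, which derives orbifold equivalences from the McKay correspondence; see also \cite{BTW}. It recovers cases (1) and (4) of Theorem 4.3 below. It also relates $Q_{11}$ to $u_1^3+u_1u_2^6+u_3^2$. This potential has Milnor number 16 and is the Berglund-H\"ubsch transpose of the $Z_{13}$ potential in case (3), so a further step is needed there. Cases (2) and (5) are not treated in \cite{Ion}.

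Relations between Chern characters of matrix factorisations and algebraic cycles are studied in \cite{BFK,BW,FK}. Lemma 3.2 is in the same spirit, but has a direct proof. The passage between a product of curves and the surface $V_1=V_2$ follows Shioda and Katsura \cite{SK}. The calculation of Hodge types in subsection 4.1 is the classical one for Fermat curves and for Fermat and Delsarte surfaces \cite{KoRo,Sh1,Sh2}. Our contribution is to use these curves to produce orbifold equivalences.

\section{Some structural results on quantum dimensions}

\subsection{Koszul factorisations}

Let $\theta_i$ and $\theta_i^*$ be the standard wedge and contraction operators on $\Lambda=\bigwedge\C^n$, and let $\Gamma$ be the linear span of these $2n$ generators. The Koszul factorisation
\[
K(a_1,b_1;\ldots;a_n,b_n)=\sum_i\,(a_i\theta_i^*+b_i\theta_i)
\]
squares to $\sum_ia_ib_i$. It is graded if $a_i,b_i$ are quasi-homogeneous with weights adding up to 2. The following fact is standard Clifford algebra.

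\stm{Lemma 3.1} The multilinear form $\str(\gamma_1\cdots\gamma_{2n})$ on $\Gamma$ is alternating. For a Koszul defect $K$ as above, $\Delta_K$ is the Jacobian determinant of $(a_1,b_1,\ldots,a_n,b_n)$ with respect to $(x,y)$.

\prf In a product of $2n-2$ generators, some index $i$ occurs at most once. If it occurs once, the product has no diagonal entries. If it does not occur, the product commutes with the odd involution $\theta_i+\theta_i^*$. Either way the supertrace is zero. Since $\gamma^2$ is a scalar for $\gamma\in\Gamma$, our form vanishes when two adjacent arguments agree, so it is alternating. Finally, $\theta_1^*\theta_1\cdots\theta_n^*\theta_n$ is the projector onto $\bigwedge^0\C^n$, so the form is the determinant in this basis of $\Gamma$. \done

The identity defect of a potential $V$ in two variables is the following factorisation of $V(u)-V(y)$:
\begin{equation}\label{id}
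I(u,y)=K\Bigl(u_1-y_1,\frac{V(u_1,y_2)-V(y)}{u_1-y_1};\ u_2-y_2,\frac{V(u)-V(u_1,y_2)}{u_2-y_2}\Bigr).
\end{equation}

\subsection{Quantum dimensions as periods}

For a potential $V(x_1,x_2)$, the Milnor fibre $F=\{V=1\}$ is a smooth connected affine curve \cite{Mil}. Let $C$ be its smooth compactification, and let $\omega$ be the non-zero 1-form on $F$ defined by $dV\wedge\omega=dx_1\wedge dx_2$.

In this subsection, $V_1(x)$ and $V_2(y)$ are potentials in two variables with equal central charge, and we assume that their forms $\omega_1,\omega_2$ extend holomorphically to $C_1,C_2$. Set
\[
\eta=\overline{\omega}_1\wedge\omega_2\quad\text{on }C_1\times C_2,\qquad \hat X=\{V_1(x)=V_2(y)\}\subset\C^4 .
\]
Choose a positive integer $d$ such that $d|z|/2\in\Z$ for all four variables $z$, and let $\C^\times$ act by $z\mapsto\lambda^{d|z|/2}z$. By a \textsl{cone} we mean an irreducible closed algebraic surface in $\hat X$ which is invariant under this action.

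\stm{Lemma 3.2} Let $\Sigma$ be a cone which meets the plane $x=0$ only at the origin. Then there is a defect $Q$ with
\begin{equation}\label{period}
q_R(Q)\int_{C_1}\overline\omega_1\wedge\omega_1\ =\ \pm\int_{\Sigma\cap(F_1\times F_2)}\eta\ .
\end{equation}

\prf By the graded Nakayama lemma, the coordinate ring $S$ of $\Sigma$ is a finite $\C[x]$-module. Its dual $M=\mathrm{Hom}_{\C[x]}(S,\C[x])$ is the kernel of a map between graded free modules of finite rank. As there are only two variables, $M$ is graded free by Hilbert's syzygy theorem. The functions $y_1,y_2\in S$ act on $M$ by commuting homogeneous matrices $Y=(Y_1(x),Y_2(x))$ with $V_2(Y)=V_1(x)\,\mathbf 1$. Inserting them into the identity defect of $V_2$, we obtain a defect
\[
Q(x,y)=I(Y(x),y)\qquad\text{on }\ M\otimes_\C\C[y]\otimes_\C\Lambda .
\]

Outside finitely many $\C^\times$-orbits in the $x$-plane, $\Sigma$ is an unramified covering of that plane, with local branches $y=\phi_k(x)$. The evaluation maps $f\mapsto f(x,\phi_k(x))$ form a local holomorphic frame of $M$ which diagonalises $Y$. If $T(x)$ is the change of frame, then
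\[
T^{-1}QT=\bigoplus_kP_k,\qquad P_k=I(\phi_k(x),y).
\]
The matrix $T^{-1}(\partial_{y_j}Q)T$ is block diagonal, with blocks $\partial_{y_j}P_k$. The matrix $T^{-1}(\partial_{x_i}Q)T$ has diagonal blocks $\partial_{x_i}P_k$ and off-diagonal blocks $(T^{-1}\partial_{x_i}T)_{kl}\,(P_l-P_k)$. The latter contribute to $\Delta_Q$ only scalar multiples of
\[
\str\bigl((P_l-P_k)\,(P_l-P_k)\,\partial_{y_1}P_k\,\partial_{y_2}P_k\bigr),
\]
which vanish by Lemma 3.1. For the diagonal blocks, the same lemma and the chain rule give
\[
\Delta_Q(x,y)=\sum_k\det\phi_k'(x)\;\Delta_I(\phi_k(x),y).
\]
Taking the residue in $y$ and using (b), we find $\sum_k\det\phi_k'(x)=\pm q_R(Q)$.

Since $V_2\circ\phi_k=V_1$, we have $\phi_k^*\omega_2=\det\phi_k'\cdot\omega_1$ on $F_1$. Hence $\sum_k\phi_k^*\omega_2=\pm q_R(Q)\,\omega_1$ outside a finite subset of $F_1$. Multiplying by $\overline\omega_1$ and integrating over $F_1$ gives (\ref{period}). \done

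\stm{Proposition 3.3} If $\int_Z\eta\neq0$ for some irreducible algebraic curve $Z\subset C_1\times C_2$, then $V_1\oeq V_2$.

\prf We first find a cone with non-zero period which meets both planes $x=0$ and $y=0$ only at the origin. The complement of $F_1\times F_2$ in $C_1\times C_2$ consists of fibres of the two projections, and $\eta$ restricts to zero on these. So we may regard $Z$ as a curve in $F_1\times F_2$. Moreover, since $\eta$ is closed, its integral over any principal divisor of $F_1\times F_2$ is zero.

Consider the projective surface $X=(\hat X\setminus\{0\})/\C^\times$ and its finite subset $B$ where $x=0$ or $y=0$. The natural map $\pi:F_1\times F_2\to X$ identifies the open set $V_1\ne0$ with the quotient of $F_1\times F_2$ by the group $\mu_d$ of $d$-th roots of unity. This group multiplies $\omega_1$ and $\omega_2$ by the same character, because $|x_1|+|x_2|=|y_1|+|y_2|$. It therefore preserves $\eta$, and all $\mu_d$-translates of a curve have the same period.

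Let $D\subset X$ be the closure of $\pi(Z)$. As $\hat X\setminus\{0\}$ is smooth, $X$ has only finite quotient singularities, so some positive multiple $mD$ is Cartier. Every Cartier divisor on $X$ is a difference of very ample ones. Thus $mD$ is linearly equivalent to a divisor $D'$ whose support avoids $B$. Now $\pi^*(mD)$ is a positive combination of translates of $Z$, so
\[
\int_{\pi^*D'}\eta=\int_{\pi^*(mD)}\eta\ \neq\ 0 .
\]
Pick a component $Z'$ of $\pi^*D'$ with non-zero period, and let $\Sigma$ be the closure of $\C^\times\cdot Z'$. This is the cone over a component of $D'$, so it meets the two planes only at the origin. Its intersection with $F_1\times F_2$ is the union of the translates of $Z'$, and so has non-zero period.

Lemma 3.2 now gives a defect $Q$ with $q_R(Q)\neq0$. Exchanging $V_1$ and $V_2$ replaces $\eta$ by $-\overline\eta$. The lemma then gives a factorisation of $V_2-V_1$, and multiplying it by $\sqrt{-1}$ yields a defect $Q'$ with $q_L(Q')\ne0$. If $q_L(Q)\neq0$ or $q_R(Q')\neq0$, we are done. Otherwise both quantum dimensions of $Q\oplus Q'$ are non-zero. \done

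\section{A numerical criterion, and the concrete results}

\subsection{Binomial potentials}

By a \textsl{binomial} we mean a potential $V=m_1+m_2$ in two variables, where $m_1,m_2$ are monic monomials with linearly independent exponent vectors $e_1,e_2$, such that the rational numbers $\alpha,\beta$ defined by
\[
\alpha\,e_1+\beta\,e_2=(1,1)
\]
satisfy $\alpha,\beta>0$ and $\alpha+\beta<1$. Writing $\{\cdot\}$ for the fractional part, we set
\[
h_V(k)=\{k\alpha\}+\{k\beta\}\qquad(k\in\Z).
\]

\stm{Proposition 4.1} Let $V_1,V_2$ be binomials, and let $N$ be a common denominator of their four numbers $\alpha,\beta$. If $h_{V_1}(k)=h_{V_2}(k)$ for all $k$ prime to $N$, then $V_1\oeq V_2$.

\prf Comparing weights gives $|x_1|+|x_2|=2h_{V_1}(1)$, and likewise for $y$. So the central charges agree.

Let $V$ be either binomial, and let $G\subset(\C^\times)^2$ be the finite group of diagonal matrices fixing $m_1$ and $m_2$. The function $t=m_1$ exhibits $C$ as a Galois covering of $\mathbb P^1$ with group $G$, unramified outside $0,1,\infty$. On $C$ we have $m_2=1-t$ and, for suitable branches, $x_1x_2=t^\alpha(1-t)^\beta$. From
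\[
\frac{dm_1\wedge dV}{m_1m_2}=\frac{dm_1\wedge dm_2}{m_1m_2}=\det(e_1,e_2)\,\frac{dx_1\wedge dx_2}{x_1x_2}
\]
we see that $\omega$ is a constant multiple of Euler's form $t^{\alpha-1}(1-t)^{\beta-1}dt$.

For $k$ prime to $N$, neither $k\alpha$ nor $k\beta$ is an integer. A non-zero meromorphic form on which $G$ acts by $\det^k$ is $(x_1x_2)^k\,dt$ times a rational function of $t$. It can therefore be written as
\[
p(t)\;t^{\{k\alpha\}-1}(1-t)^{\{k\beta\}-1}\,dt,\qquad p\in\C(t).
\]
A form with leading term $\tau^{e}d\tau$ in a local coordinate $\tau$ on $\mathbb P^1$ is holomorphic on the covering exactly when $e>-1$. So our form is holomorphic over the finite $t$-plane exactly when $p$ is a polynomial, and then also over $\infty$ exactly when $\deg p+h_V(k)<1$. In particular, $\omega$ is holomorphic on $C$.

Let $H_k\subset H^1(C,\C)$ be the eigenspace for $\det^k$. We have just seen that its $(1,0)$-part vanishes unless $h_V(k)<1$. Since $\overline{H_k}=H_{-k}$ and $h_V(-k)=2-h_V(k)$, its $(0,1)$-part vanishes unless $h_V(k)>1$. Thus $H_k$ has a pure type, determined by $h_V(k)$. By hypothesis, then,
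\[
L=\sum_{\gcd(k,N)=1}H_{-k}(C_1)\otimes H_k(C_2)\ \subset\ H^2(C_1\times C_2,\C)
\]
is of type $(1,1)$. It is also spanned by rational classes, because it is the sum of the eigenspaces in $H^1(C_1)\otimes H^1(C_2)$ for a full Galois orbit of characters of $G_1\times G_2$. By (d), the class of $\overline\eta$, which lies in $L$, is a complex combination $\sum_jc_j[Z_j]$ of classes of irreducible curves. Therefore
\[
\sum_jc_j\int_{Z_j}\eta=\int_{C_1\times C_2}\overline\eta\wedge\eta
=\pm\int_{C_1}\overline\omega_1\wedge\omega_1\int_{C_2}\overline\omega_2\wedge\omega_2\ \neq\ 0,
\]
and Proposition 3.3 applies to one of the $Z_j$. \done

\subsection{The five examples}

For the potentials in three variables we need the $A$-$D$ defect of \cite{CR} with one additional variable. The resulting equivalence is of the McKay type considered in \cite{Ion}, and the matrix given for $S_{11}$ in \cite{RW} is built from similar entries. Lemma 3.1 makes a direct proof short.

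\stm{Lemma 4.2} For integers $r,s\geq2$, the potentials
\[
V_1=x_1^r+x_1x_2^s+x_2x_3^2\qquad\text{and}\qquad V_2=y_1^r+y_1y_2^{2s}+y_3^2
\]
are orbifold equivalent. This remains true after permuting or rescaling the variables of either.

\prf We have $V_1-V_2=\sum_ia_ib_i$ with the quasi-homogeneous polynomials
\begin{align*}
a_1&=x_1-y_1, & a_2&=x_2-y_2^2, & a_3&=y_2x_3-y_3,\\
b_1&=\frac{x_1^r-y_1^r}{x_1-y_1}+x_2^s, & b_2&=y_1\,\frac{x_2^s-y_2^{2s}}{x_2-y_2^2}+x_3^2, & b_3&=y_2x_3+y_3 .
\end{align*}
Let $K$ be the associated Koszul defect. Its quantum dimensions are constants, so we may compute $q_L$ at $y=0$ and $q_R$ at $x=0$. By Lemma 3.1, $\Delta_K$ is the coefficient of $\bigwedge_i(da_i\wedge db_i)$. Displaying one factor for each $i$, we get
\begin{align*}
\pm\Delta_K|_{y=0}&=rx_1^{r-2}\cdot2x_3\cdot2x_3=4r\,x_1^{r-2}x_3^2,\\
\pm\Delta_K|_{x=0}&=ry_1^{r-2}\cdot2s\,y_1y_2^{2s-3}\cdot2y_2=4rs\,y_1^{r-1}y_2^{2s-2}.
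\end{align*}
The Hessian of $V_1$ is a combination of $x_1^{r-2}x_3^2$, $x_1^{r-1}x_2^{s-1}$ and $x_2^{2s-1}$. The Jacobi relations $x_2^s=-rx_1^{r-1}$ and $x_3^2=-sx_1x_2^{s-1}$ turn it into a multiple of the first of these. The Hessian of $V_2$ is a combination of $y_1^{r-1}y_2^{2s-2}$ and $y_2^{4s-2}$, and the relation $y_2^{2s}=-ry_1^{r-1}$ again turns it into a multiple of the first. By (c), both quantum dimensions are non-zero. Permuting or rescaling variables changes the Jacobian and the Hessians only by non-zero factors. \done

\stm{Theorem 4.3 (Recknagel and Weinreb)} The following orbifold equivalences hold:
\[
\begin{array}{lrcll}
(1)& x_1^6+x_2^2&\oeq& y_1^3+y_2^3&(A_5,\ A_2\times A_2)\\[3pt]
(2)& x_1^5x_2+x_2^3&\oeq& y_1^3y_2+y_2^5&(E_{13},\ Z_{11})\\[3pt]
(3)& x_1^6+x_1x_2^3+x_3^2&\oeq& y_2y_3^3+y_2^3+y_1^2y_3&(Z_{13},\ Q_{11})\\[3pt]
(4)& x_1^2x_3+x_2x_3^2+x_2^4&\oeq& -y_1^2+y_2^4+y_2y_3^4&(S_{11},\ W_{13})\\[3pt]
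(5)& x_1^{10}x_2+x_2^3&\oeq& y_1y_2^7+y_1^3y_2&(\text{chain, loop})
\end{array}
\]

\prf Since $h_V(-k)=2-h_V(k)$, it suffices to test the hypothesis of Proposition 4.1 for $0<k<N/2$. The table lists the pairs $(Nk\alpha,Nk\beta)$ modulo $N$ for all such $k$ prime to $N$.
\[
\begin{array}{c|c|c|l|l}
\text{case}&N&k&V&(Nk\alpha,\,Nk\beta)\bmod N\\ \hline
(1)&6&1&x_1^6+x_2^2&(1,3)\\
&&&y_1^3+y_2^3&(2,2)\\ \hline
(2)&15&1,2,4,7&x_1^5x_2+x_2^3&(3,4),\ (6,8),\ (12,1),\ (6,13)\\
&&&y_1^3y_2+y_2^5&(5,2),\ (10,4),\ (5,8),\ (5,14)\\ \hline
(3')&18&1,5,7&x_1^6+x_1x_2^3&(2,6),\ (10,12),\ (14,6)\\
&&&u_1^3+u_1u_2^6&(5,3),\ (7,15),\ (17,3)\\ \hline
(5)&10&1,3&x_1^{10}x_2+x_2^3&(1,3),\ (3,9)\\
&&&y_1y_2^7+y_1^3y_2&(1,3),\ (3,9)
\end{array}
\]
In each case, corresponding pairs have equal sums, so the two binomials are orbifold equivalent. This proves (1), (2) and (5).

Case (4) is Lemma 4.2 for $(r,s)=(4,2)$, in the variables $(x_2,x_3,x_1)$ and $(y_2,y_3,\sqrt{-1}\,y_1)$. For (3), add a square to both sides of $(3')$, as allowed by (a), and then apply Lemma 4.2 with $(r,s)=(3,3)$:
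\[
x_1^6+x_1x_2^3+x_3^2\ \oeq\ u_1^3+u_1u_2^6+u_3^2\ \oeq\ y_2^3+y_2y_3^3+y_3y_1^2 .
\]
Transitivity completes the proof. \done

Recknagel and Weinreb also point out that their defects are not equivalences in the bicategory of Landau-Ginzburg models. This holds for every defect between these pairs. An equivalence would identify the endomorphism rings of the identity defects, which are the Jacobi rings, and their dimensions are $(5,4)$, $(13,11)$, $(13,11)$, $(11,13)$ and $(28,21)$.

Proposition 4.1 also gives the three $A$-$E$ equivalences of \cite{CRCR}. For $y_1^3+y_2^4$, $y_1^3+y_1y_2^3$ and $y_1^3+y_2^5$, take $N=12,18,30$, so that $(N\alpha,N\beta)=(4,3)$, $(4,6)$, $(10,6)$. Each time $Nh_V(k)=k+N/2$ for $0<k<N/2$ prime to $N$, which is also the value for $x_1^N+x_2^2$.

\section{Open problems}

We have only shown that the condition in Proposition 4.1 is sufficient. If it is also necessary, it classifies binomials up to orbifold equivalence. One way to approach this would be to extend (\ref{period}) to arbitrary defects. It would also be of interest to bound the rank of the defects, over which the moving of divisors in Proposition 3.3 gives no control.

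In more variables, the role of (d) would be played by the algebraicity of certain Hodge classes of higher codimension, and the module $M$ in Lemma 3.2 need no longer be free. We do not know how much of the criterion survives there.

\end{document}
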